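# Balanced mirror sampling in Monte Carlo criticality simulations as a way of making the variance independent of the dominance ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

Generational and spatial correlations limit the accuracy of Monte Carlo power iteration in loosely coupled systems. Branchless collisions reduce them strongly when combined with combing or with Adaptive Multilevel Splitting (AMS). This paper shows that all such methods share a variance floor, and gives a method that goes below it. We consider one-speed transport in a bare homogeneous convex reactor of size $L$, in one to three dimensions, where one minus the dominance ratio is of order $L^{-2}$. With $N$ independent histories in each of $G$ active generations, the linearized error of a flux tally has variance at least $cL^2/(NG)$, whatever the population control and the importance function. The proposed method launches neutrons in mirror pairs and resamples them so as to conserve local weight and center of mass. It is unbiased, and its variance is at most $C/(NG)$, independently of the dominance ratio. The variance of $k_{\rm eff}$ improves by the same factor $L^2$. A bounded number of neutrons per mean-free-path cell suffices. All results are analytical.

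**Keywords:** Monte Carlo criticality simulations, neutron clustering, power iteration, variance reduction, antithetic sampling

## 1. Introduction

Monte Carlo criticality codes obtain $k_{\rm eff}$ and the fundamental mode by iterating a bank of fission sites. Each bank descends from the previous one, so statistical noise is inherited. When the dominance ratio approaches one, noise in the low harmonics survives for many generations. The real variance of the tallies then exceeds the apparent variance [2,3], and the neutrons may form clusters [4,5].

Fröhlicher et al. [1] addressed this problem by applying AMS across generations, together with branchless collisions [6]. On a one-speed bare slab they measured a Figure of Merit (FoM) up to about 100 times that of analog power iteration. Branchless collisions with combing [7] did about equally well. They left open what better importance functions could achieve. Bonnet et al. [8] later compared several collision and population control strategies and identified branchless collisions as the main source of improvement.

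Theoretical results are more recent. Cox et al. [9] proved $k_{\rm eff}$ error bounds of order $N^{-1/2}$ for power iteration in general reactors, with system-dependent constants. Webber et al. [10] found the smallest asymptotic variance that weighted-ensemble splitting can reach for an ergodic Markov chain. Rovel et al. [11] decomposed the variance of fixed-source games into local contributions. Outside population control, coarse-mesh feedback [12] reduces the real variance through a low-order deterministic solve, and sequential quasi-Monte Carlo [13] improves the rate in $N$ for a fixed problem. To our knowledge, none of these approaches has been shown to give a variance that stays bounded as the dominance ratio tends to one.

This paper starts from the observation that population control cannot remove the noise of the flights themselves. That noise acts on the gradient of the importance of a tally. If each step conserves the local center of mass, only second derivatives remain, and their smallness compensates the long lifetime of the low harmonics. We call the resulting method *balanced mirror sampling* (BMS). Table I summarizes what is proved, for a class of reactors that includes the large slabs of the type studied in Ref. [1].

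**Table I.** Variances of the linearized errors. The constants do not depend on $L$, $N$ or $G$.

| Quantity | Independent histories, including AMS and combing (Theorem 3) | BMS (Theorem 1) |
|---|---|---|
| Flux tally averaged over $G$ generations | $\ge cL^2/(NG)$ | $\le C/(NG)$ |
| $k_{\rm eff}$ | $\ge c/(L^2NG)$ | $\le C/(L^4NG)$ |
| Bin tally in one generation | $\ge c/N$ | $\le C/(LN)$ |

The ingredients have earlier sources. Mirror pairs are antithetic variates [14], which are also used in other particle methods [15]. The resampling step is the flight phase of the cube method [16], and is close to conservative down-sampling in plasma simulation [17]. Hexner and Levine [18] showed that center-of-mass conservation suppresses long-wavelength fluctuations in particle models. Our allocation of histories resembles the uniform fission site method [19], and the lower bound starts from the martingale argument of Ref. [10]. The contributions here are the combined algorithm and the bounds of Table I, which are uniform in the system size and account for leakage.

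Section 2 describes the method. Section 3 proves the bounds and compares the Figures of Merit. Section 4 discusses the limits of the results.

## 2. Balanced mirror sampling

### 2.1. Algorithm for particle transport

We use one-speed transport with isotropic scattering in a homogeneous medium. Lengths are measured in mean free paths, and $a=\Sigma_a/\Sigma_t\in(0,1]$. The reactor is $D=L\Omega$, where $\Omega\subset\mathbb R^d$ is bounded, open and convex, with a vacuum boundary. The cases $d=1,2,3$ are a slab, an infinite prism and a finite body. The benchmark of Ref. [1] has $\Omega=(-\frac12,\frac12)$, $L=100$ and $a=0.575$.

Let $Z$ be the projection on $\mathbb R^d$ of an isotropic flight of exponential length. It satisfies

$$
\mathbb E(Z\cdot e)^2=\tfrac23\quad(|e|=1),\qquad p(\xi):=\mathbb E e^{i\xi\cdot Z}=\frac{\arctan|\xi|}{|\xi|}.
$$

Functions on $D$ are extended by zero. On $D$, define

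$$
Pu(x)=\mathbb E\,u(x+Z),\qquad J=a\,[I-(1-a)P]^{-1},\qquad K=PJ. \tag{1}
$$

The fission operator is $k_\infty K$, with $k_\infty=\bar\nu\Sigma_f/\Sigma_a$. We leave the constant $k_\infty$ out of the weights, so that $k_{\rm eff}=k_\infty k$, where $k$ is the leading eigenvalue of $K$.

The bank of generation $g$ is a measure $\mu_g=\sum_iw_i\delta_{x_i}$, and $\mu_g(u)=\sum_iw_iu(x_i)$. The algorithm uses two geometric functions on $\mathbb R^d$:

$$
\chi(x)=\frac{\operatorname{dist}(x,\mathbb R^d\setminus D)}{L},\qquad \psi=\chi+\frac1L .
$$

Both are $L^{-1}$-Lipschitz, and $\psi(x+z)\le(1+|z|)\psi(x)$. One generation consists of the three steps below.

#### 2.1.1. Grouping the fission sites

Cover $D$ by the unit cubes of a grid. Let $W_B$ be the weight in cube $B$, and $\psi_B$ the value of $\psi$ at its center. Given a population parameter $N$ and a scale $s_g>0$ that may depend on the past, set

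$$
\omega_B=s_g\psi_B/N .
$$

Line up the sites of $B$ and cut them into $\lceil W_B/\omega_B\rceil$ groups of equal weight. A site lying across a cut is shared between the groups. Every group has weight at most $\omega_B$.

#### 2.1.2. Sampling new particles

Treat the groups independently. While a group has more than $d+1$ sites, take $d+2$ of them and find $\beta\ne0$ such that

$$
\sum_i\beta_i=0,\qquad\sum_i\beta_ix_i=0 .
$$

Let $t_\pm>0$ be the largest numbers for which $w\pm t_\pm\beta\ge0$. Replace $w$ by $w+t_+\beta$ with probability $t_-/(t_++t_-)$, and by $w-t_-\beta$ otherwise. Discard the sites of zero weight.

Each move removes at least one site and preserves the mean of every weight. It also preserves exactly the weight and the center of mass of the group. The total work is linear in the number of sites and groups.

#### 2.1.3. Transport step

Independently for each remaining site $(x,w)$, draw $\tau$ with $\mathbb P(\tau=j)=a(1-a)^{j-1}$, $j\ge1$, and independent flights $Z_1,\dots,Z_\tau$. Put $S_j=Z_1+\dots+Z_j$.

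Launch two neutrons of weight $w/2$, one along the points $x+S_j$ and the other along $x-S_j$. A neutron whose collision points all lie in $D$ is banked at $x\pm S_\tau$ with its weight unchanged. Otherwise it has leaked. The banked neutrons form $\mu_{g+1}$.

Each of the two histories has the physical law. Therefore

$$
\mathbb E[\mu_{g+1}(u)\mid\text{past}]=\mu_g(Ku),\qquad \mu_{g+1}(1)\le\mu_g(1). \tag{2}
$$

#### 2.1.4. About the cancellation

A plane wave $\cos(\xi\cdot x)$ in an infinite medium shows the mechanism. Let $h=ap/[1-(1-a)p]$ be the characteristic function of $S_\tau$. Averaged over the starting point, the variance of the score of a unit-weight site is

$$
\tfrac14\,[1-h(\xi)^2]\quad\text{for two independent histories},\qquad
\tfrac14\,[1+h(2\xi)-2h(\xi)^2]\quad\text{for a mirror pair}.
$$

These are of order $|\xi|^2$ and $|\xi|^4$. For $a=0.575$ and $|\xi|=2\pi/100$, the first harmonic of the slab of Ref. [1], their ratio is about 57. This only illustrates the transport step. Resampling and leakage are treated in Section 3.

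### 2.2. Adaptation to criticality calculations

We use the inner product $\langle u,v\rangle=L^{-d}\int uv\,dx$ and its norm $\|\cdot\|$. Let $\phi>0$ be the fundamental mode of $K$, with $\|\phi\|=1$. In this model $\phi$ is proportional to the scalar flux. For $f\in L^2(D)$ the normalized flux tally is

$$
\Phi(f)=\frac{\langle\phi,f\rangle}{\langle\phi,1\rangle}.
$$

We write $f^\circ=f-\Phi(f)$ on $D$, so that $f^\circ\perp\phi$.

The first bank consists of $N$ independent sites of weight $1/N$ and density $L^{-d}\rho_0$, where $\rho_0=\psi/\langle\psi,1\rangle$ on $D$. Weights are never renormalized. After $g_0$ inactive generations we run $G$ active ones, up to $g_1=g_0+G$. The estimators are

$$
\hat k=\left(\frac{\mu_{g_1}(\chi)}{\mu_{g_0}(\chi)}\right)^{1/G},\qquad
\hat\Phi(f)=\frac{\sum_{g=g_0+1}^{g_1}\hat k^{-g}\mu_g(f)}{\sum_{g=g_0+1}^{g_1}\hat k^{-g}\mu_g(1)} . \tag{3}
$$

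Keeping the normalization factors in this way follows Hetherington [20].

For the analysis, put $\nu_g=k^{-g}\mu_g$ and

$$
T(f)=\frac1G\sum_{g=g_0+1}^{g_1}\nu_g(f^\circ),\qquad R=\frac{\nu_{g_1}(\chi)-\nu_{g_0}(\chi)}{G}. \tag{4}
$$

Up to factors of order one, these are the linearized errors of $\hat\Phi(f)$ and $\hat k$. They also describe the usual estimators. Indeed $\mu_g(f)/\mu_g(1)-\Phi(f)=\nu_g(f^\circ)/\nu_g(1)$, and the average of the cycle ratios linearizes to $R$ with $\chi$ replaced by $1$.

## 3. Application to bare homogeneous reactors

Below, $c$, $C$ and $L_0$ are positive constants that depend only on $\Omega$ and $a$, unless stated otherwise. We always assume $L\ge L_0$ and write $n=\lceil L^2\rceil$.

### 3.1. Bare reactor properties

The operator $P$ is compact and symmetric. It has a positive kernel, and it is nonnegative because $p\ge0$. Its eigenvalues therefore satisfy $p_1>p_2\ge\dots\ge0$. The operator $K$ has the same eigenfunctions, with eigenvalues $k_j$ given by

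$$
1-k_j=\frac{1-p_j}{1-(1-a)p_j}.
$$

Put $Q=K/k$, $q_j=k_j/k$ and $\gamma=1-q_2$. The dominance ratio is $1-\gamma$.

For $v\in L^2(\mathbb R^d)$, define

$$
\Delta_zv=v(\cdot+z)-v,\qquad Av=-\mathbb E\Delta_Zv,\qquad \mathcal E(v)=\langle v,Av\rangle=\tfrac12\mathbb E\|\Delta_Zv\|^2 .
$$

If $v$ vanishes outside $D$, then $Av=(I-P)v$ on $D$. The Fourier symbol of $A$ obeys

$$
c\min(|\xi|^2,1)\le1-p(\xi)\le\min(|\xi|^2/3,\,1).
$$

By Plancherel's theorem,

$$
\|Av\|^2\le\mathcal E(v),\qquad\|\Delta_zv\|\le C(1+|z|)\,\mathcal E(v)^{1/2}. \tag{5}
$$

The first lemma is the classical diffusion limit (compare Ref. [21]). Let $\lambda_1<\lambda_2$ be the first Dirichlet eigenvalues of the Laplacian on $\Omega$, and let $\phi_\Omega>0$ be its normalized ground state.

**Lemma 1.**

(i) Let $L\to\infty$ along a sequence, and let $v_L\in L^2(D)$ have $\|v_L\|^2+L^2\mathcal E(v_L)$ bounded. Then a subsequence of $v_L(L\,\cdot)$ converges in $L^2$ to some $V\in H^1_0(\Omega)$, and $\frac13\int|\nabla V|^2\le\liminf L^2\mathcal E(v_L)$ along it.

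(ii) As $L\to\infty$, $L^2(1-p_j)\to\lambda_j/3$ for $j=1,2$, and $\phi(L\,\cdot)\to\phi_\Omega$ in $L^2$.

*Proof.* With $V_L=v_L(L\,\cdot)$,

$$
L^2\mathcal E(v_L)=(2\pi)^{-d}\int L^2[1-p(\xi/L)]\,|\hat V_L(\xi)|^2\,d\xi .
$$

The multiplier is at least $c\min(|\xi|^2,L^2)$, so the high frequencies are uniformly small. The supports are bounded, and the Kolmogorov–Riesz theorem gives a convergent subsequence. The multiplier tends to $|\xi|^2/3$, so Fatou's lemma gives the inequality. The limit lies in $H^1(\mathbb R^d)$ and vanishes outside the convex set $\Omega$, hence lies in $H_0^1(\Omega)$.

The multiplier is also at most $|\xi|^2/3$. The min–max principle then gives $L^2(1-p_j)\le\lambda_j/3$. For the reverse inequality in the limit, apply (i) to the first two eigenfunctions and their linear combinations, and use min–max again. Every limit of $\phi(L\,\cdot)$ is a nonnegative normalized minimizer, so it equals $\phi_\Omega$. ∎

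It follows that

$$
\gamma\sim\frac{\lambda_2-\lambda_1}{3aL^2},\qquad k^{-n}\le C .
$$

For the slab of Ref. [1], this asymptotic formula gives $1/\gamma\approx580$. The products $\langle\phi,1\rangle$, $\langle\phi,\chi\rangle$ and $m:=\langle\phi,\rho_0\rangle$ all lie in $[c,C]$, so $\|f^\circ\|\le C\|f\|$. Since $1-k_j=(1-k)+k(1-q_j)$, we also have

$$
1-p_j\le1-k_j\le C(1-q_j)\qquad(j\ge2). \tag{6}
$$

Finally, $1-p_1\ge cL^{-2}$ gives, for $u\in L^2(D)$,

$$
\|u\|^2\le CL^2\mathcal E(u),\qquad\mathcal E(u)\le CL^2\|(I-P)u\|^2. \tag{7}
$$

### 3.2. Convergence of inactive cycles

By Eq. (2) and the symmetry of $K$,

$$
\mathbb E\,\nu_g(u)=\langle\rho_g,u\rangle,\qquad\rho_g=Q^g\rho_0,\qquad\|\rho_g-m\phi\|\le Ce^{-\gamma g}. \tag{8}
$$

The mean source thus converges as in ordinary power iteration. From now on we assume

$$
N\ge L^d,\qquad G\ge2L^2,\qquad g_0\ge\gamma^{-1}\log(NL). \tag{9}
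$$

We will need the mean source to be small near the boundary.

**Lemma 2.** On $D$, $\rho_g\le C\psi$ for every $g\ge0$, and $\phi\le C$.

*Proof.* The kernel of $K^n$ is dominated by the infinite-medium convolution kernel, whose Fourier transform is $h^n$. We have $0\le h\le p\le(1+c|\xi|^2)^{-1/2}$, so $\int h^{2n}d\xi\le Cn^{-d/2}$. The Cauchy–Schwarz inequality gives

$$
\|Q^nu\|_\infty\le C\|u\| . \tag{10}
$$

In particular $\phi\le C$.

Fix $x_0\in D$ and take a supporting hyperplane at a boundary point nearest to $x_0$. Let $t(x)$ be the signed distance to it, positive on $D$, and let $\ell=\operatorname{diam}D$. Then $D$ lies in the strip $0<t<\ell$, and $t(x_0)=L\chi(x_0)$. Consider the polynomial

$$
b=t(\ell-t)+\ell+2 .
$$

It is positive in the strip and satisfies $\mathbb Eb(x+Z)=b(x)-\frac23$.

A flight that leaves the strip with overshoot $y$ ends where $b=\ell+2-y(\ell+y)$. Given the direction and the exit, $y$ is exponential with mean at most 1, so this value has nonnegative conditional mean. Discarding all flights that end outside $D$ therefore gives $(I-P)b\ge\frac23$ on $D$. Hence

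$$
(I-K)b=[I-(1-a)P]^{-1}(I-P)b\ge\tfrac23 .
$$

It follows that $Kb\le b$ and $\sum_{j<n}K^j1\le\frac32b$. As $K^j1$ decreases with $j$, we get $K^n1\le3b/(2n)$.

Now $b(x_0)\le CL^2\psi(x_0)$. Also $\psi\le Cb/L^2$ throughout $D$, because $L\chi\le\min(t,\ell-t)$. Evaluating at the arbitrary point $x_0$ gives

$$
K^n1\le C\psi,\qquad K^g\psi\le C\psi\quad(g\ge0).
$$

The second bound proves the claim for $g\le2n$. For $g>2n$, write $\rho_g=Q^n(Q^n\rho_{g-2n})$ and use Eq. (10) followed by the first bound. ∎

### 3.3. Noise produced by one generation

This section shows that the noise of one generation is controlled by $\|(I-P)u\|^2$. The first step adapts Nirenberg's method of difference quotients [22]. It needs no smoothness of $u$ or of the boundary.

**Lemma 3.** For $u\in L^2(D)$ and $y,z\in\mathbb R^d$,

$$
\|\psi\,\Delta_y\Delta_zu\|\le C(1+|y|)(1+|z|)^2\,\|(I-P)u\| .
$$

*Proof.* Write $H=\|(I-P)u\|$, $t=1+|z|$ and $w=\Delta_zu$. We have $\psi\le C$ in $D$ and $\psi=1/L$ outside. Equations (5) and (7) give

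$$
\|\psi Au\|\le CH+L^{-1}\|Au\|\le CH,\qquad L^{-1}\|w\|\le CtH. \tag{11}
$$

Let primes denote values at $x+Z$. Integrate the identity

$$
(\psi'w'-\psi w)^2=(\psi'^2w'-\psi^2w)(w'-w)+(\psi'-\psi)^2ww'
$$

and average over $Z$. Since $A$ commutes with translations and $\Delta_{-z}$ is the adjoint of $\Delta_z$, we obtain

$$
\mathcal E(\psi w)\le\langle\Delta_{-z}(\psi^2w),Au\rangle+CL^{-2}\|w\|^2 .
$$

The product rule and the properties of $\psi$ give

$$
|\Delta_{-z}(\psi^2w)(x)|\le\psi(x)\Big(|\Delta_{-z}(\psi w)(x)|+t^2L^{-1}|w(x-z)|\Big).
$$

Using Eqs. (5) and (11),

$$
\mathcal E(\psi w)\le CtH\,\mathcal E(\psi w)^{1/2}+Ct^3H^2 .
$$

Thus $\mathcal E(\psi w)^{1/2}\le Ct^2H$. To conclude, write $\psi\Delta_yw=\Delta_y(\psi w)-(\Delta_y\psi)\,w(\cdot+y)$ and apply Eqs. (5) and (11) once more. ∎

**Lemma 4.** Suppose $s_g\le\Lambda k^g$. For $u\in L^2(D)$, the increment $\varepsilon_{g+1}(u)=\nu_{g+1}(u)-\nu_g(Qu)$ has zero conditional mean given the past, and

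$$
\mathbb E\,\varepsilon_{g+1}(u)^2\le\frac{C\Lambda}{N}\,\|(I-P)u\|^2 . \tag{12}
$$

*Proof.* The statement on the mean is Eq. (2). Write $H=\|(I-P)u\|$. The conditional variance is the sum of a transport term and a resampling term.

*Transport.* Let $I_\pm$ indicate that the two neutrons of a pair do not leak, and put $S=S_\tau$. A pair of unit weight launched from $x$ scores $Y(x)=\frac12\sum_\pm u(x\pm S)I_\pm$. We have

$$
Y(x)-u(x)=-\tfrac12\Delta_S\Delta_{-S}u(x)-\tfrac12\sum_\pm u(x\pm S)(1-I_\pm).
$$

Let $\Theta=\sum_{j\le\tau}|Z_j|$. If a neutron leaks on flight $j$, then $\psi(x)\le(1+\Theta)/L$ and $u(x\pm S_j)=0$. Therefore

$$
\psi(x)\,|u(x\pm S)|\,(1-I_\pm)\le\frac{1+\Theta}{L}\sum_{j\le\tau}|u(x\pm S)-u(x\pm S_j)| .
$$

By Eqs. (5) and (7), the right side has norm at most $C\tau(1+\Theta)^2H$. Lemma 3 bounds the second difference. All moments of $\tau$ and $\Theta$ are finite, so the function $V(x)=\mathbb E[Y(x)-u(x)]^2$ on $D$ satisfies

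$$
\langle\psi^2,V\rangle\le CH^2 .
$$

The pairs are independent, and their weights are at most $\omega_B$. Averaged over the resampling, the transport variance is thus at most $\sum_B\omega_B\int_BV\,d\mu_g$.

*Resampling.* This step acts on the expected score $v=Ku$, for which $\|(I-P)v\|\le H$. Fix a smooth, even, compactly supported probability density $\eta$, and put $\bar v=\eta*\eta*v$. Since $\int\partial_i\eta=0$,

$$
v-\bar v=\tfrac12\int(\eta*\eta)(z)\,\Delta_z\Delta_{-z}v\,dz,\qquad
\partial_i\partial_j\bar v=\iint\partial_i\eta(y)\,\partial_j\eta(z)\,\Delta_{-y}\Delta_{-z}v\,dy\,dz .
$$

Lemma 3 gives $\|\psi(v-\bar v)\|+\|\psi\nabla^2\bar v\|\le CH$.

Applying Poincaré's inequality twice on a cube $B$ gives an affine function $l_B$ with $\int_B(\bar v-l_B)^2\le C\int_B|\nabla^2\bar v|^2$. On $B$, the ratio $\psi/\psi_B$ lies in $[\frac12,2]$. The function $r$ equal to $v-l_B$ on each cube therefore satisfies

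$$
\langle\psi^2,r^2\rangle\le CH^2 .
$$

Resampling a group changes its weights from $w_i$ to $w_i'$ and leaves the score of $l_B$ unchanged. By Cauchy–Schwarz, the variance of its score is at most

$$
\mathbb E\Big(\sum_iw_i'r(x_i)\Big)^2\le\omega_B\,\mathbb E\sum_iw_i'r(x_i)^2=\omega_B\sum_iw_ir(x_i)^2 .
$$

*Sum of the two terms.* The groups are independent, so

$$
\operatorname{Var}[\mu_{g+1}(u)\mid\text{past}]\le\frac{2s_g}{N}\,\mu_g\big(\psi(V+r^2)\big).
$$

Divide by $k^{2g+2}$ and take expectations using Eq. (8). The result is at most $C\Lambda N^{-1}\langle\rho_g,\psi(V+r^2)\rangle$. Lemma 2 supplies the second factor of $\psi$, which proves Eq. (12). ∎

### 3.4. Effects on generational correlations and clustering

We first assume that the scale follows the mean decay of the weight, for example $s_g=k^g$. Section 3.5 removes any need to know $k$.

**Theorem 1.** Assume Eq. (9), and let $\Lambda^{-1}\le s_g/k^g\le\Lambda$ for all $g$. Then BMS launches on average at most $C\Lambda N$ histories per generation, and the following bounds hold.

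(i) For every $f\in L^2(D)$ and all real numbers $\alpha_g$,

$$
\mathbb E\Big(\sum_{g=g_0}^{g_1}\alpha_g\nu_g(f^\circ)\Big)^2\le\frac{C\Lambda\|f\|^2}{N}\sum_g\alpha_g^2 .
$$

In particular, $\mathbb E\,T(f)^2\le C\Lambda\|f\|^2/(NG)$.

(ii) $\mathbb E R^2\le C\Lambda/(L^4NG)$.

(iii) Let $f=F(\cdot/L)$, where $F$ is bounded and of bounded variation, such as the indicator of a bin. Then $\mathbb E\,\nu_g(f^\circ)^2\le C_F\Lambda/(LN)$ for $g\ge g_0$.

Part (i) bounds the whole covariance matrix between generations by a multiple of the identity. This is the order that independent samples from the exact mode would give. Part (iii) says that the fluctuations of a macroscopic bin are smaller than Poisson fluctuations by a factor of order $L$ in variance. Clustering would make them larger.

*Proof.* The number of histories in generation $g$ is at most

$$
2(d+1)\sum_B(1+W_B/\omega_B)\le CL^d+CN\mu_g(1/\psi)/s_g .
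$$

Its mean is at most $C\Lambda N$, by Lemma 2 and Eq. (9).

(i) Put $u_s=\sum_{g\ge s}\alpha_gQ^{g-s}f^\circ$, with $\alpha_g=0$ outside $[g_0,g_1]$. Telescoping gives

$$
\sum_g\alpha_g\nu_g(f^\circ)=\nu_0(u_0)+\sum_{s=1}^{g_1}\varepsilon_s(u_s), \tag{13}
$$

and the terms on the right are orthogonal. Let $f_j$ be the coefficients of $f^\circ$ in the orthonormal eigenbasis, so that $f_1=0$. Young's convolution inequality and Eq. (6) give

$$
\sum_s\|(I-P)u_s\|^2
=\sum_{j\ge2}f_j^2(1-p_j)^2\sum_s\Big(\sum_{g\ge s}\alpha_gq_j^{g-s}\Big)^2
\le\sum_{j\ge2}f_j^2\frac{(1-p_j)^2}{(1-q_j)^2}\sum_g\alpha_g^2
\le C\|f\|^2\sum_g\alpha_g^2 .
$$

Lemma 4 now bounds the sum in Eq. (13). For the initial term, Jensen's inequality and Eq. (9) give

$$
\mathbb E\,\nu_0(u_0)^2\le C\|u_0\|^2\le C\|f\|^2\sum_g\alpha_g^2\sum_{g\ge g_0}e^{-2\gamma g}\le\frac{C\|f\|^2}{N^2}\sum_g\alpha_g^2 .
$$

(iii) Apply the same decomposition to a single generation $g\ge0$ and any $v\perp\phi$. Equation (6) gives $(1-p_j)^2\sum_{i\ge0}q_j^{2i}\le C(1-p_j)$. Also $\operatorname{Var}\nu_0(u)\le C\|u\|^2/N$. Hence

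$$
\operatorname{Var}\nu_g(v)\le\frac{C\Lambda}{N}\Big(\mathcal E(v)+e^{-2\gamma g}\|v\|^2\Big). \tag{14}
$$

Moreover $|\mathbb E\nu_g(v)|\le Ce^{-\gamma g}\|v\|$. Equations (7) and (9) then give

$$
\mathbb E\,\nu_g(v)^2\le C\Lambda\,\mathcal E(v)/N\qquad(g\ge g_0). \tag{15}
$$

For $F$ as in (iii), $L^{-d}\int|\Delta_zf^\circ|\le C_F|z|/L$ and $f^\circ$ is bounded. Thus $\mathcal E(f^\circ)\le C_F/L$, which proves (iii).

(ii) The sequence $M_g=\nu_g(\phi)$ is a martingale of mean $m$. By Lemma 4,

$$
\mathbb E(M_{g+1}-M_g)^2\le C\Lambda(1-p_1)^2/N\le C\Lambda/(NL^4). \tag{16}
$$

Write $\chi=\langle\chi,\phi\rangle\phi+\chi^\perp$. Since $\chi$ is $L^{-1}$-Lipschitz and vanishes outside $D$, we have $\mathcal E(\chi^\perp)\le\mathcal E(\chi)\le CL^{-2}$. Equations (15) and (16) give

$$
\mathbb E(GR)^2\le C\Lambda\Big(\frac{G}{NL^4}+\frac1{NL^2}\Big).
$$

As $G\ge2L^2$, this proves (ii). ∎

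### 3.5. Fundamental mode estimates

In practice the scale is the current total weight. The algorithm then needs no estimate of $k$, of the flux or of the adjoint flux.

**Theorem 2.** Assume Eq. (9) and take $s_g=\mu_g(1)$. There is an event $\mathcal A$, with

$$
\mathbb P(\mathcal A)\ge1-\frac CN\Big(1+\frac{g_1}{L^3}\Big),
$$

on which the estimators (3) are defined and satisfy, for every $f\in L^2(D)$,

$$
\mathbb E\big[(\hat\Phi(f)-\Phi(f))^2\,\mathbf 1_{\mathcal A}\big]\le\frac{C\|f\|^2}{NG},\qquad
\mathbb E\big[(\hat k/k-1)^2\,\mathbf 1_{\mathcal A}\big]\le\frac{C}{L^4NG}.
$$

The number of histories in any generation, multiplied by $\mathbf 1_{\mathcal A}$, has mean at most $CN$.

These bounds include the bias of the ratios. The exceptional probability is small when $g_1\ll NL^3$, whereas the source relaxes in about $L^2$ generations.

*Proof.* Consider an auxiliary run with the same random numbers, in which $s_g$ is $\mu_g(1)$ clipped to $[k^g/\Lambda,\Lambda k^g]$. The constant $\Lambda$ is fixed below. Theorem 1 and Eqs. (14)–(16) apply to this run. Put $1^\perp=1-\langle1,\phi\rangle\phi$ on $D$, and let $\mathcal A$ be the event that the auxiliary run satisfies:

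1. $|M_g-m|\le m/10$ for all $g\le g_1$;
2. $|\nu_g(1^\perp)-\mathbb E\nu_g(1^\perp)|\le1$ for all multiples $g$ of $n$ in $[0,g_1]$;
3. $|\nu_g(\chi^\perp)|\le m\langle\chi,\phi\rangle/10$ for $g=g_0$ and $g=g_1$.

By Doob's inequality and Eq. (16), the first condition fails with probability at most $C\Lambda(1+g_1/L^4)/N$. For the second, use $\mathcal E(1^\perp)\le\mathcal E(\mathbf 1_D)\le C/L$, Eq. (14) and a union bound. This gives $C\Lambda(1+g_1/L^3)/N$. By Eq. (15), the third fails with probability at most $C\Lambda/(NL^2)$.

On $\mathcal A$, Lemma 2 gives $\nu_g(1)\ge M_g/\|\phi\|_\infty\ge c$. At multiples of $n$, conditions 1 and 2 and Eq. (8) give $\nu_g(1)\le C$. Between those generations, Eq. (2) shows that $\nu_g(1)$ grows by at most the factor $k^{-n}\le C$.

These bounds on $\nu_g(1)$ do not depend on $\Lambda$. Choose $\Lambda$ so that $[\Lambda^{-1},\Lambda]$ contains them. Then clipping never acts on $\mathcal A$, and by induction the two runs coincide there. This proves the statements on probability and cost.

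Let $\theta=\log[\nu_{g_1}(\chi)/\nu_{g_0}(\chi)]$, so that $\hat k/k=e^{\theta/G}$. On $\mathcal A$, both $\nu_{g_0}(\chi)$ and $\nu_{g_1}(\chi)$ lie within 20% of $m\langle\chi,\phi\rangle$. Hence $|\theta|\le1$ and $|\hat k/k-1|\le C|R|$. Theorem 1(ii) gives the bound for $\hat k$.

With $t_g=(g-g_0)/G\in(0,1]$ and sums over active generations,

$$
\hat\Phi(f)-\Phi(f)=\frac{\sum_ge^{-\theta t_g}\nu_g(f^\circ)}{\sum_ge^{-\theta t_g}\nu_g(1)} .
$$

On $\mathcal A$ the denominator is at least $cG$. Expanding the exponential bounds the absolute value of the numerator by

$$
\sum_{i\ge0}\frac1{i!}\Big|\sum_gt_g^{\,i}\,\nu_g(f^\circ)\Big| .
$$

By Theorem 1(i), each inner sum has root mean square at most $C\|f\|\sqrt{G/N}$. Minkowski's inequality completes the proof. ∎

### 3.6. Variance of independent histories and Figure of Merit

An *independent-history scheme* keeps a bank of waiting sites, each with a position, a generation and a nonnegative weight. It applies an almost surely finite sequence of operations of two kinds. Each operation may be chosen using the entire past.

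- **Control.** Sites are duplicated, deleted or reweighted. The conditional mean of the weight at each position and generation is unchanged.
- **History.** A site $(x,g,w)$ is launched, and its first flight $Z$ is drawn independently of the past. Given $Z$, its progeny in generation $g+1$ has mean score $w\,(Ju)(x+Z)$ for every $u$. The rest of the history may be sampled in any way.

The run ends when no site of generation $\le g_1$ remains. The measure $\mu_g$ may record the sites at birth or at launch. We require the scheme to be unbiased, meaning that both records satisfy Eq. (8).

This class contains analog, implicit-capture and branchless collisions, combined with combing, sampling with replacement, weight windows or roulette. As in Section 2.2, normalization factors are kept in the weights.

It also contains the AMS of Ref. [1], with any importance equal to $g$ plus a spatial term in $[0,1]$. To see this, reveal the tracks by always launching the waiting site of lowest importance. When the kill level is passed, each surviving track waits at its first site above that level. If $\kappa$ of the $N$ tracks have died, AMS makes $\kappa$ uniformly chosen copies and multiplies all weights by $1-\kappa/N$. This is a control operation. On-the-fly scoring records the weight at launch, and it is unbiased [23,24].

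BMS lies outside the class only because the second neutron of a pair reuses the flights of the first.

**Theorem 3.** Let $F\in L^2(\Omega)$ be nonconstant and $f=F(\cdot/L)$. Suppose $G\ge2L^2$ and $g_0\ge\gamma^{-1}\log L$. Every independent-history scheme that launches on average at most $N$ histories in each generation satisfies

$$
\operatorname{Var}T(f)\ge\frac{cL^2}{NG},\qquad
\operatorname{Var}R\ge\frac{c}{L^2NG},\qquad
\operatorname{Var}\nu_{g_1}(f^\circ)\ge\frac cN .
$$

The second bound also holds with $\chi$ replaced by $1$. Here $N$ is arbitrary, and $c$ and $L_0$ may depend on $F$ but not on the scheme.

*Proof.* Put $\sigma[v](x)^2=\operatorname{Var}v(x+Z)$.

*Step 1: noise of the first flights.* Consider $X=\sum_g\alpha_g\nu_g(u)$, and put $u_s=\sum_{g\ge s}\alpha_gQ^{g-s}u$. After each operation, add the score already recorded to the mean future score of the waiting sites, computed with $Q$. Both kinds of operation preserve the conditional mean of this sum, so it is a martingale that ends at $X$.

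For nonnegative $\alpha_g$ and $u$, this martingale is nonnegative, and unbiasedness says that it loses no mean in the limit. It therefore equals the conditional expectation of $X$. By linearity this holds for all signs. Hence $\operatorname{Var}X$ is at least the sum of the mean squared increments.

Conditioning on the first flight shows that a history from $(x,g,w)$ contributes a conditional variance of at least $w^2k^{-2g}\sigma[Ju_{g+1}](x)^2$. Apply Cauchy–Schwarz jointly to the expectation and to the sum over the histories of each generation. With Eq. (8), this gives

$$
\operatorname{Var}X\ge\frac1N\sum_g\big\langle\rho_g,\sigma[Ju_{g+1}]\big\rangle^2 . \tag{17}
$$

*Step 2: this noise cannot vanish.* Fix $c_1,C_1>0$. We claim that there is $c>0$ such that, for large $L$, all $v\in L^2(D)$ and all $g\ge g_0$,

$$
\|v\|\ge c_1\ \text{ and }\ L^2\mathcal E(v)\le C_1\quad\Longrightarrow\quad\langle\rho_g,\sigma[v]\rangle\ge c/L. \tag{18}
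$$

We have $\|\sigma[v]\|^2\le2\mathcal E(v)\le2C_1/L^2$ and $\|\rho_g-m\phi\|\le C/L$. It is therefore enough to prove the claim with $\phi$ in place of $\rho_g$.

Suppose that $L\langle\phi,\sigma[v_L]\rangle\to0$ along a sequence $L\to\infty$. By Eq. (7) and Lemma 1, a subsequence of $v_L(L\,\cdot)$ converges in $L^2$ to some nonzero $V\in H_0^1(\Omega)$. Define

$$
U_L(y)=L\,\mathbb E[v_L(Ly+Z)\,Z].
$$

Since $\mathbb EZ=0$, we have $|U_L(y)|\le CL\,\sigma[v_L](Ly)$, so $U_L$ is bounded in $L^2$. For a smooth compactly supported $\zeta$,

$$
\int\zeta\,U_L=\int v_L(Ly)\,L\,\mathbb E[\zeta(y-Z/L)Z]\,dy\ \longrightarrow\ -\tfrac23\int V\nabla\zeta .
$$

Thus $U_L\to\frac23\nabla V$ weakly in $L^2$. As $\phi(L\,\cdot)\to\phi_\Omega$ strongly, the products converge weakly in $L^1$ to $\frac23\phi_\Omega\nabla V$. Their $L^1$ norms tend to zero by assumption. So $\nabla V=0$ and $V=0$, a contradiction.

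*Step 3: application to the three quantities.* The functions $f^\circ(L\,\cdot)$ converge in $L^2(\Omega)$ to a nonzero limit. Approximate this limit by $\zeta\in C_c^\infty(\Omega)$. The part of $\zeta(\cdot/L)$ on modes with $1-p_j>\Gamma/L^2$ has squared norm at most $C_\zeta/\Gamma$. For a large fixed $\Gamma$, the part of $f^\circ$ on the remaining modes thus has norm at least $c$. On those modes $q_j^n\ge c$. Note also that $aI\le J\le I$.

Write $r=g_1-g$. In each case below, the stated $v$ satisfies the hypotheses of Eq. (18).

- For $T(f)$, take $g_0\le g<g_0+G/2$ and
$$
v=\frac G{L^2}Ju_{g+1}=L^{-2}J\sum_{i<r}Q^if^\circ .
$$
Since $r\ge n$, the low modes give $\|v\|\ge c$. The energy bound follows from $\sum_{i<r}q_j^i\le(1-q_j)^{-1}$, Eq. (6) and $\gamma\ge cL^{-2}$. At least $G/2$ terms of the sum in Eq. (17) are then at least $cL^2/G^2$.

- For $R$, take the same generations and $v=GJu_{g+1}=JQ^{r-1}\chi$. Its fundamental component gives $\|v\|\ge c$. The energy bound follows from $(1-p_j)q_j^{2(r-1)}\le CL^{-2}$, which holds for all $j$. At least $G/2$ terms are at least $c/(L^2G^2)$. The same argument applies with $1$ in place of $\chi$.

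- For $\nu_{g_1}(f^\circ)$, take $L^2/2\le r-1\le L^2$ and $v=Ju_{g+1}=JQ^{r-1}f^\circ$. The low modes give $\|v\|\ge c$, and the energy is bounded as in the previous case. At least $cL^2$ terms are at least $c/L^2$.

Summing the terms in Eq. (17) gives the three bounds. ∎

The work of one BMS generation is proportional on average to $N$. A history has at most $1/a$ flights on average, and grouping and resampling take linear time. Theorems 1 and 3 therefore give the comparison in the Figure of Merit.

**Corollary.** Assume Eq. (9), and fix $\Lambda$ and a nonconstant $F$. Give an independent-history scheme the same $g_0$ and $G$ as BMS, and a budget of order $N$ histories per generation. For both $T(f)$ and $R$, the FoM of BMS exceeds that of the scheme by a factor of at least

$$
cL^2\ \asymp\ \frac{1}{1-\text{dominance ratio}} .
$$

This applies to branchless AMS with any importance of the form above, and to branchless combing.

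## 4. Conclusion

We have compared balanced mirror sampling with all population control methods based on independent histories, on bare homogeneous convex reactors. For those methods, including the two best performers of Ref. [1], the variance of a flux tally grows at least as the inverse of one minus the dominance ratio. No importance ranking or resampling rule can prevent this. Mirror pairs combined with center-of-mass-conserving resampling remove the growth. They reduce the variance of $k_{\rm eff}$ by the same factor and make macroscopic source fluctuations sub-Poissonian.

The results have several limits. The constants are not evaluated, so the theorems give an unbounded gain as $L$ grows but do not certify a particular gain at $L=100$. No numerical experiment has been performed. BMS needs of order one neutron per cell, and it does not shorten the inactive cycles. The lower bound concerns linearized errors, and it does not cover biased first flights, quasi-random sampling or coarse-mesh feedback.

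The main open problem is the extension to heterogeneous and energy-dependent systems. The resampling step remains unbiased there, and so does a pair of histories with reversed directions. However, the two neutrons then cross different materials and may bank different weights, so the cancellation proved here need not hold.
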